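\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amscd,mathrsfs,hyperref}
\usepackage[margin=24mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sS}{\mathscr S}
\newcommand{\ol}{\overline}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\renewcommand{\H}{\mathrm H}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fg}[1]{[\![#1]\!]}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

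\title[Homology and K-theory of algebraic actions]{Short proofs for the homology and K-theory\\ of algebraic actions from number theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of Bruce, Kubota and Takeishi on groupoids from rings of algebraic integers and from integral dynamics. The principal one is the conjecture of Barlak, Omland and Stammeier that the torsion subalgebra is a tensor product of Cuntz algebras. We prove it by comparing the two algebras through a third algebra which has a trace, using no spectral sequence. The same argument shows that the K-theory of a one-vertex higher-rank graph C*-algebra does not depend on the factorisation rules. The homology computations are derived from one exact sequence of modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Three closely related invariants of an ample groupoid $\cG$ are its homology \cite{CM,Mat12}, the K-theory of $C_r^*(\cG)$, and the homology of its topological full group $\fg{\cG}$. Matui's HK conjecture \cite{Mat16} predicted that the first determines the second. This fails in general \cite{Scar}, but it holds for many natural families. Work of Li \cite{Li} explains how the first controls the third. In examples, one is often left with a spectral sequence whose differentials and extension problems have to be determined by other means.

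\subsection{Groupoids from algebraic actions}
We consider two families of groupoids attached to algebraic actions in the sense of \cite{BL}. Both are defined in Section~\ref{ss:groupoids}. The first consists of the groupoids $\cG_R$ underlying the ring C*-algebras of rings of algebraic integers $R$ \cite{CL}.

The second comes from the \emph{integral dynamics} of Barlak, Omland and Stammeier \cite{BOS}. A nonempty set $\Sigma\subseteq\Z_{>1}$ of pairwise coprime integers acts on $\Z$ by multiplication, and this gives a groupoid $\cG_\Sigma$. Put $g=\gcd\{s-1:s\in\Sigma\}$. The torsion in the K-theory of $C_r^*(\cG_\Sigma)$ is carried by a subalgebra $C_r^*(\cG_\tor)$, which is the algebra of a one-vertex $|\Sigma|$-graph when $\Sigma$ is finite. Conjecture~6.5 of \cite{BOS} identifies this subalgebra with $\bigotimes_{s\in\Sigma}\cO_s$. The cases $g=1$ and $|\Sigma|\le2$ are proved there, the latter using \cite{Evans}. Fletcher, Gillaspy and Sims \cite{FGS} reduced the problem for finite $\Sigma$ to the connectedness of a space of solutions of a Yang--Baxter type equation. Bruce, Kubota and Takeishi \cite{BKT} then settled the conjecture, and computed the homology of both families.

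\subsection{Main results}
Theorems A--D below are the main theorems of \cite{BKT}. Our contribution is their proofs, which use no result of that paper. Throughout, $K$ is a number field of degree $d$, with ring of integers $R$ and group of roots of unity $\mu$.

\begin{thm}[Section~\ref{ss:ringhom}]\label{thm:A}
The group $\H_n(\cG_R)$ vanishes for $n<d$. In the other degrees it is as follows.
\[
\begin{array}{l|ccc}
 & n=d & n=d+1 & n\ge d+2\\ \hline
K\text{ totally imaginary} & \Z & \Z^{\oplus\infty}\oplus\Z/|\mu| & \Z^{\oplus\infty}\oplus(\Z/|\mu|)^{\oplus\infty}\\
K\text{ has a real embedding} & \Z/2 & (\Z/2)^{\oplus\infty} & (\Z/2)^{\oplus\infty}
\end{array}
\]
\end{thm}

\begin{thm}[Section~\ref{ss:tfg}]\label{thm:B}
We have $\H_n(\fg{\cG_R})=0$ for $0<n<d$, and $\H_d(\fg{\cG_R})\cong\H_d(\cG_R)$. The group $\fg{\cG_R}$ is simple exactly when $K\ne\Q$. For $K=\Q$ its abelianisation is $\Z/2$.
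\end{thm}

\begin{thm}[Section~\ref{ss:inthom}]\label{thm:C}
Let $N=|\Sigma|\in\{1,2,\dots,\infty\}$. For all $n\ge0$,
\[
\H_n(\cG_\Sigma)\cong\Z^{\oplus\binom N{n-1}}\oplus(\Z/g)^{\oplus\binom{N-1}n}.
\]
\end{thm}

Here $\binom N{-1}=0$, $\binom\infty0=1$, and $\binom\infty n=\infty$ for $n\ge1$. For $N=\infty$ the free part of $\H_1$ is therefore $\Z$. The statement in \cite{BKT} has $\Z^{\oplus\infty}$ in this one place. That is a slip, since the exact sequence in their proof also gives $\Z$.

Theorems~\ref{thm:A} and~\ref{thm:C} come from one exact sequence, which encodes an arithmetic progression by its generating function $t^a/(1-t^h)$. This device is familiar from Shintani cocycles and the Solomon--Hu pairing; see \cite{Hill}. It presents $\H_n(\cG_\Sigma)$ as an extension with \emph{free quotient}, which splits automatically. So we do not need the functoriality of spectral sequences under \'etale correspondences developed in \cite{BKT}. For Theorem~\ref{thm:A}, the sequence replaces their transfer computations. The subsequent use of an integer scalar to kill all but one row of a spectral sequence is theirs, as is the deduction of Theorem~\ref{thm:B}.

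\begin{thm}[Section~\ref{ss:Ktheory}]\label{thm:D}
For every $\Sigma$, finite or infinite, $C_r^*(\cG_\tor)\cong\bigotimes_{s\in\Sigma}\cO_s$.
\end{thm}

This is the hardest of the four, and we know of no earlier proof other than that of \cite{BKT}. That proof studies the Atiyah--Hirzebruch spectral sequence of a continuous field over a torus. It constructs a projection-valued section after tensoring with $\cO_{g+1}$, and then treats in turn the differentials, the extension problems, the class of the unit, and infinite $\Sigma$.

We never compute the K-groups of the two algebras. Write $A=C_r^*(\cG_\tor)$ and $B=\bigotimes_s\cO_s$. For each $s$, these contain Cuntz families $(V_{s,m})_m$ and $(T_{s,m})_m$ of the same size, so $\sum_mV_{s,m}\otimes T_{s,m}^*$ is a \emph{unitary}. It follows that the part $D\subseteq A\otimes B$ of total gauge degree zero is an iterated crossed product of a UHF algebra $F$ by $\Z$, and has a trace. The trace forces all the Pimsner--Voiculescu sequences for $D$ to split, which gives a unit-preserving class in $\KK(D,F)$. We compose this class with the homomorphism
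\[
A\to D\otimes B,\qquad V_{s,m}\mapsto\sum_j(V_{s,m}\otimes T_{s,j}^*)\otimes T_{s,j}.
\]
By the five lemma, the result is an isomorphism $\K_*(A)\cong\K_*(F\otimes B)$, and the right side does not depend on $A$.

The factorisation rules play no role in this argument. We thus also obtain the independence statement for one-vertex graphs conjectured in \cite[Conjecture~5.11]{BOS} and studied in \cite{FGS}; see Corollary~\ref{cor:kgraph}. To our knowledge it was not known in general for rank at least three.

Induction along Pimsner--Voiculescu sequences goes back to Elliott's work on noncommutative tori \cite{Ell}, and is also the method of \cite{FGS}. Split sequences for $\Z^N$-actions on UHF algebras appear in \cite{Mat11}. Comparing two objects by tensoring one with the inverse of the other was suggested by the group structure on bundles of stabilised UHF algebras \cite{DP}, although we use no result of that theory. The paper \cite{BKT} also reproves the K-theory computations of \cite{CL,LL} for ring C*-algebras, which we do not revisit.

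\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:sequence} constructs the exact sequence. Section~\ref{sec:rings} proves Theorems~\ref{thm:A} and~\ref{thm:B}, and Section~\ref{sec:BOS} proves Theorems~\ref{thm:C} and~\ref{thm:D}. The proof of Theorem~\ref{thm:D} does not depend on the homology computations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group homology}
Our reference is \cite{Brown}. We use the Lyndon--Hochschild--Serre (LHS) spectral sequence, the formula $\H_*(L)=\ext^*L$ for free abelian $L$, and the following two facts.
\begin{itemize}
\item[(H1)] If $M,M'$ are torsion-free modules over groups $G,G'$, and $\H_*(G',M')$ is torsion-free, then the natural map $\H_*(G,M)\otimes\H_*(G',M')\to\H_*(G\times G',M\otimes M')$ is an isomorphism (K\"unneth formula).
\item[(H2)] If $z\in G$ is central, then the module map $m\mapsto zm$ induces the identity on $\H_*(G,M)$ \cite[III.8.1]{Brown}.
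\end{itemize}

\subsection{The groupoids and their homology}\label{ss:groupoids}
For a multiplicative submonoid $S\subseteq R\setminus\{0\}$, put
\[
\sS=S^{-1}S,\qquad\sA=S^{-1}R,\qquad\ol R=\varprojlim_{h\in S}R/hR,\qquad\ol\sA=S^{-1}\ol R .
\]
The group $\ol\sA$ is locally compact, and the compact open subgroups $h\ol R$, $h\in\sS$, form a neighbourhood basis at $0$. The maps $\sA/hR\to\ol\sA/h\ol R$ are bijective. The group $\sA\rtimes\sS$ acts on $\ol\sA$ by $x\mapsto a+sx$. Let $\cG$ be the restriction of the transformation groupoid to $\ol R$. Taking $S=R\setminus\{0\}$ gives $\cG_R$. Taking $R=\Z$ and $S$ generated by $\Sigma$ gives $\cG_\Sigma$.

The compact open set $\ol R$ meets every orbit. Restriction to such a set preserves homology, and the homology of a transformation groupoid is group homology \cite[Section~3]{Mat12}, \cite[Section~4]{FKPS}. Hence
\begin{equation}\label{eq:morita}
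\H_*(\cG)\cong\H_*\bigl(\sA\rtimes\sS,\,C_c(\ol\sA,\Z)\bigr).
\end{equation}

\subsection{Number fields}
We have $K^*=\mu\times L$, with $\mu$ finite cyclic and $L$ free abelian of countably infinite rank. For $a\in K^*$, let $\sign(a)$ be the sign of the norm $N_{K/\Q}(a)$, and let $\Z_\sign$ be the corresponding module. This sign is the product of the signs of $a$ in the real embeddings. So it is trivial if $K$ is totally imaginary, and by weak approximation it is nontrivial otherwise. See \cite{Neu} for these facts.

\subsection{K-theory}
All C*-algebras are separable, and tensor products are minimal. Besides Takai duality and the Pimsner--Voiculescu (PV) sequence \cite[Section~10]{Bla}, both of which are natural for equivariant homomorphisms, we use the following.
\begin{itemize}
\item[(K1)] The bootstrap class of nuclear C*-algebras contains the UHF algebras, and is closed under crossed products by $\Z$ and countable inductive limits. If $D$ belongs to it, the UCT shows that every homomorphism $\K_0(D)\to\K_0(F)$ is induced by a class in $\KK(D,F)$ \cite{RS}.
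\item[(K2)] Let $D,F$ be nuclear and $\chi\in\KK(D,F)$. The exterior product gives maps $\chi_E\colon\K_*(D\otimes E)\to\K_*(F\otimes E)$. They are natural in $E$, and they commute with the PV sequences of $\id\otimes\alpha$ for every automorphism $\alpha$ of $E$ \cite[18.9, 19.6]{Bla}. If the algebras are unital and $\chi_*[1]=[1]$, then $\chi_E[1]=[1]$.
\item[(K3)] Unital UCT Kirchberg algebras with isomorphic invariants $(\K_0,[1],\K_1)$ are isomorphic \cite{Kir,Phi}.
\end{itemize}

\section{Groupoid homology for actions on the integers}\label{sec:sequence}

In this section $R=\Z$, and $S$ is either $\Z\setminus\{0\}$ or the monoid generated by $\Sigma$. We write the group ring $\Z[\sA]$ with basis $t^a$, $a\in\sA$. It is an integral domain, and $\sA\rtimes\sS$ acts on its field of fractions by
\[
a\cdot f(t)=t^af(t),\qquad s\cdot f(t)=\sign(s)f(t^s).
\]
For positive $h\in\sS$, let $P_h=(1-t^h)^{-1}\Z[\sA]$. If $k$ is a positive integer with $kh\in\sS$, then
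\begin{equation}\label{eq:refine}
\frac{t^a}{1-t^h}=\sum_{j=0}^{k-1}\frac{t^{a+jh}}{1-t^{kh}},
\end{equation}
so $P_h\subseteq P_{kh}$. Hence $P=\bigcup_hP_h$ is a directed union. It is invariant under $\sA\rtimes\sS$, because
\begin{equation}\label{eq:action}
s\cdot\frac{t^a}{1-t^h}=\frac{t^{sa}}{1-t^{sh}}\quad(s>0),\qquad(-1)\cdot\frac{t^a}{1-t^h}=\frac{t^{h-a}}{1-t^h}.
\end{equation}
Let $\sA'$ denote the group $\sA$ with $s\in\sS$ acting as multiplication by $|s|^{-1}$.

\begin{proposition}\label{prop:sequence}
There is an exact sequence of $\sA\rtimes\sS$-modules
\begin{equation}\label{eq:ses}
0\to\Z[\sA]\to P\xrightarrow{\ \pi\ }C_c(\ol\sA,\Z)\to0,\qquad\pi\Bigl(\frac{t^a}{1-t^h}\Bigr)=1_{a+h\ol\Z}.
\end{equation}
The $\sA$-homology of $\Z[\sA]$ and of $P$ vanishes in positive degrees. In degree zero it is $\Z_\sign$ and $\sA'$ respectively, and the induced map $\Z_\sign\to\sA'$ is zero.
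\end{proposition}

\begin{proof}
The formula defines $\pi$ on each $P_h$. These maps are compatible by \eqref{eq:refine}, since $a+h\ol\Z$ is the disjoint union of the sets $a+jh+kh\ol\Z$, $0\le j<k$. Equivariance follows from \eqref{eq:action}. On $P_h\cong\Z[\sA]$, the map $\pi$ is the quotient map onto $\Z[\sA/h\Z]=\Z[\ol\sA/h\ol\Z]$. Its kernel there is $(1-t^h)P_h=\Z[\sA]$. Every function in $C_c(\ol\sA,\Z)$ is invariant under some $h\ol\Z$, so $\pi$ is onto.

The modules $\Z[\sA]$ and $P_h$ are free of rank one over $\Z[\sA]$, and homology commutes with directed unions. This gives the vanishing, and $\H_0(\sA,\Z[\sA])=\Z_\sign$. Identify $\H_0(\sA,P_h)$ with $h^{-1}\Z$ by $t^a/(1-t^h)\mapsto1/h$. By \eqref{eq:refine} the connecting maps become inclusions, so $\H_0(\sA,P)=\sA$. The action is read off from \eqref{eq:action}. Finally, $1=(1-t^h)/(1-t^h)$ is sent to $1/h-1/h=0$.
\end{proof}

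The long exact sequence of \eqref{eq:ses} now gives the following. As a statement about groups, it is the known homology of an odometer; see \cite{Scar}.

\begin{corollary}\label{cor:rankone}
The $\sS$-module $\H_q(\sA,C_c(\ol\sA,\Z))$ is $\sA'$ for $q=0$, is $\Z_\sign$ for $q=1$, and vanishes for $q\ge2$. \qed
\end{corollary}

\section{Rings of algebraic integers}\label{sec:rings}

\subsection{Calculation of homology}\label{ss:ringhom}
Let $S=R\setminus\{0\}$, so that $\sA=K$ and $\sS=K^*$. Every element of $S$ divides a positive integer, so $\ol\sA=K\otimes_\Q\Af$, where $\Af$ is the ring of finite adeles of $\Q$.

\begin{proposition}\label{prop:shift}
For all $n$, we have $\H_n(\cG_R)\cong\H_{n-d}(K^*,\Z_\sign)$.
\end{proposition}

\begin{proof}
A $\Q$-basis of $K$ identifies $K\subseteq\ol\sA$ with $\Q^d\subseteq\Af^d$. The action of $K^*$ on $W_q=\H_q(\Q^d,C_c(\Af^d,\Z))$ is then the restriction of an action of $\mathrm{GL}_d(\Q)$, and $N_{K/\Q}$ is the restriction of $\det$. Since $C_c(\Af^d,\Z)=C_c(\Af,\Z)^{\otimes d}$, Corollary~\ref{cor:rankone} and (H1) give
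\[
W_*\cong(\Q\oplus\Z_\sign)^{\otimes d},
\]
with $\Q$ in degree $0$ and $\Z_\sign$ in degree $1$. This is equivariant for diagonal matrices, whose entries $s$ act on the factors $\Q$ by $|s|^{-1}$.

For $q<d$, therefore, $W_q$ is a $\Q$-vector space on which $2\in K^*$ acts as $2^{q-d}\ne1$. By (H2), $\H_*(K^*,W_q)=0$. For $q>d$ we have $W_q=0$. On $W_d\cong\Z$, diagonal matrices act by the sign of their determinant. Elementary matrices act trivially, because they are squares. These two kinds of matrices generate $\mathrm{GL}_d(\Q)$, so $W_d=\Z_\sign$ as a $K^*$-module. The LHS spectral sequence for \eqref{eq:morita} is thus concentrated in the row $q=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $K^*=\mu\times L$. If $K$ is totally imaginary, then $\sign$ is trivial, and (H1) gives
\[
\H_j(K^*)\cong\ext^jL\oplus\bigoplus_{p\text{ odd}}\Z/|\mu|\otimes\ext^{j-p}L .
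\]
By Proposition~\ref{prop:shift}, this is the first row of the table.

Suppose that $K$ has a real embedding. Some element acts on $\Z_\sign$ as $-1$, so by (H2) each $\H_j(K^*,\Z_\sign)$ is a countable vector space over $\Z/2$. For $j=0$ it is $\Z/2$. It remains to see that it is infinite for $j\ge1$. Choose $a$ of sign $-1$ which lies either in $\mu$ or in a fixed basis of $L$. Multiply the other basis elements by $a$ where necessary, so that they have sign $1$, and let $L'$ be the group they generate. Then $K^*=\langle\mu,a\rangle\times L'$. By (H1), $\H_j(K^*,\Z_\sign)$ contains the infinite group $\Z/2\otimes\ext^jL'$.
\end{proof}

\subsection{Application to topological full groups}\label{ss:tfg}
Let $\cG$ be a minimal, purely infinite, essentially principal Hausdorff ample groupoid whose unit space is a Cantor set. The commutator subgroup of $\fg{\cG}$ is simple \cite[Theorem~4.16]{Mat15}. If $k\ge1$ and $\H_n(\cG)=0$ for $n<k$, then $\H_n(\fg{\cG})=0$ for $0<n<k$, and $\H_k(\fg{\cG})\cong\H_k(\cG)$ \cite[Corollary~D]{Li}.

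\begin{proof}[Proof of Theorem~\ref{thm:B}]
Any nonempty open subset of the Cantor set $\ol R$ contains a coset $a+h\ol R$, and the bisection $x\mapsto a+hx$ moves all of $\ol R$ into it. So $\cG_R$ is minimal and purely infinite. It is essentially principal, since a nontrivial element of the countable group $K\rtimes K^*$ fixes at most one point. The homology statement now follows from Theorem~\ref{thm:A}. For $d\ge2$, the group $\fg{\cG_R}$ is perfect, hence simple. For $d=1$, it is infinite with abelianisation $\Z/2$, hence not simple.
\end{proof}

\section{Integral dynamics and the Barlak--Omland--Stammeier conjecture}\label{sec:BOS}

Now let $S$ be generated by $\Sigma$, so that $\sS$ is free abelian with basis $\Sigma$.

\subsection{Calculation of homology}\label{ss:inthom}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:sequence} and the LHS spectral sequence, the $\sA\rtimes\sS$-homology groups of $\Z[\sA]$ and $P$ are $\H_*(\sS,\Z)$ and $\H_*(\sS,\sA')$, and the map between them is zero. So \eqref{eq:ses} and \eqref{eq:morita} give exact sequences
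\[
0\to\H_n(\sS,\sA')\to\H_n(\cG_\Sigma)\to\ext^{n-1}\sS\to0 .
\]
They split, because $\ext^{n-1}\sS$ is free, of rank $\binom N{n-1}$.

The groups $\H_*(\sS,\sA')$ are computed by the Koszul complex $\ext_\sA^*(\sA^{\oplus\Sigma})$. Its differential is contraction with the functional $f$ given by $f(e_s)=s^{-1}-1$. The image of $f$ is $g\sA$; choose $e$ with $f(e)=g$. Then $\sA^{\oplus\Sigma}=\sA e\oplus\ker f$, and $\ker f$ is free of rank $N-1$ because $\sA$ is a principal ideal domain. For $\omega\in\ext_\sA^*\ker f$, the differential sends $\omega\mapsto0$ and $e\wedge\omega\mapsto g\omega$. Hence $\H_n(\sS,\sA')\cong(\sA/g\sA)^{\oplus\binom{N-1}n}$. Every $s\in\Sigma$ is $1$ modulo $g$, so $\sA/g\sA=\Z/g$.
\end{proof}

\subsection{Calculation of K-theory}\label{ss:Ktheory}
Fix integers $s_i\ge1$, indexed by $I=\{1,\dots,N\}$ or $I=\Z_{>0}$. Put
\[
\Gamma=\bigoplus_{i\in I}\Z e_i,\qquad\sA=\Z[1/s_i:i\in I],\qquad F=\bigotimes_{i\in I}M_{s_i^\infty},
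\]
where $M_{1^\infty}=\mathbb C$. The algebra $F$ has a unique trace, and satisfies $F\otimes F\cong F$ and
\[
(\K_0(F),[1],\K_1(F))=(\sA,1,0).
\]
We write $\Z^k\subseteq\Gamma$ for the span of $e_1,\dots,e_k$.

A \emph{graded algebra} is a unital C*-algebra $A$ with a continuous action of the compact group $\widehat\Gamma$. Its spectral subspaces $A_n$, $n\in\Gamma$, span a dense subspace. The action defines a homomorphism
\[
\delta\colon A\to C(\widehat\Gamma,A)=A\otimes C^*(\Gamma),\qquad\delta(a)=a\otimes z_n\quad(a\in A_n),
\]
where the $z_n$ are the canonical unitaries. We call $A$ \emph{strongly graded} if $1\in\operatorname{span}A_nA_n^*$ for all $n$. The set of such $n$ is closed under addition, so it suffices to check $n=\pm e_i$.

\subsubsection{Two lemmas}
The first lemma contains the main point.

\begin{lemma}\label{lem:split}
Let $D$ be a graded algebra with $D_0\cong F$, such that each $D_{e_i}$ contains a unitary $w_i$. Then $D$ is nuclear, and there is $\chi\in\KK(D,F)$ with $\chi_*[1]=[1]$.
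\end{lemma}

\begin{proof}
Let $D^{(k)}$ be the closed span of the $D_n$ with $n\in\Z^k$. Conjugation by $w_k$ preserves every $D_n$, so it restricts to an automorphism $\alpha_k$ of $D^{(k-1)}$. The canonical surjection $D^{(k-1)}\rtimes_{\alpha_k}\Z\to D^{(k)}$ intertwines the dual action with the $k$-th circle of $\widehat\Gamma$. It is injective on the fixed-point algebra, and is therefore an isomorphism. Thus $D=\ol{\bigcup_kD^{(k)}}$ lies in the bootstrap class.

Extend the trace $\tau$ of $D_0$ to $D$ by averaging over $\widehat\Gamma$. The extension is a trace. Indeed, it suffices to check this on $x\in D_n$ and $y\in D_{-n}$. Write $x=aw$ and $y=w^*b$, with $w\in D_n$ unitary and $a,b\in D_0$. By uniqueness of the trace on $D_0$,
\[
\tau(yx)=\tau(w^*baw)=\tau(ba)=\tau(ab)=\tau(xy).
\]
Since $\tau$ is injective on $\K_0(D_0)$ and $\K_1(D_0)=0$, the map $\K_*(D_0)\to\K_*(D)$ is injective.

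Put $E^{(k)}=D\otimes C^*(\Z^k)$, and let $\delta_k\colon D^{(k)}\to E^{(k)}$ be the restriction of $\delta$. We claim that
\begin{equation}\label{eq:claim}
(\delta_k)_*\text{ is injective, and }\K_*(D^{(k)})\text{ is a free }\sA\text{-module.}
\end{equation}
We have just proved this for $k=0$. Assume it for $k-1$. The map $\delta_{k-1}$ intertwines $\alpha_k$ with the \emph{inner} automorphism $\Ad(w_k\otimes1)$ of $E^{(k-1)}$. As $(\delta_{k-1})_*$ is injective, $\alpha_k$ acts trivially on $\K_*(D^{(k-1)})$. Moreover, $E^{(k)}$ is the crossed product of $E^{(k-1)}$ by this inner automorphism, with implementing unitary $w_k\otimes z_{e_k}=\delta_k(w_k)$. So the two PV sequences give a commutative diagram with exact rows:
\[
\begin{CD}
0@>>>\K_*(D^{(k-1)})@>>>\K_*(D^{(k)})@>>>\K_{*-1}(D^{(k-1)})@>>>0\\
@.@VV{(\delta_{k-1})_*}V@VV{(\delta_k)_*}V@VV{(\delta_{k-1})_*}V@.\\
0@>>>\K_*(E^{(k-1)})@>>>\K_*(E^{(k)})@>>>\K_{*-1}(E^{(k-1)})@>>>0 .
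\end{CD}
\]
The outer vertical maps are injective, hence so is the middle one. In the top row, multiplication by each $s_i$ is bijective on the outer terms, hence on the middle term. That row is therefore an exact sequence of $\sA$-modules. Its outer terms are free, so it splits and its middle term is free. This proves \eqref{eq:claim}.

The splittings give retractions $r_k\colon\K_0(D^{(k)})\to\K_0(D^{(k-1)})$. The composites $r_1\circ\dots\circ r_k$ extend one another, so they define a homomorphism $\K_0(D)\to\K_0(D_0)\cong\K_0(F)$ sending $[1]$ to $[1]$. By (K1), it is induced by a class $\chi$.
\end{proof}

The second lemma is the usual five lemma argument.

\begin{lemma}\label{lem:compare}
Let $A$ and $B$ be strongly graded, let $D$ be a unital nuclear C*-algebra, and let $\chi\in\KK(D,F)$. Let $\Phi\colon A\to D\otimes B$ be a unital homomorphism with $\Phi(A_n)\subseteq D\otimes B_n$ for all $n$. If
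\[
\chi_{B_0}\circ(\Phi|_{A_0})_*\colon\K_*(A_0)\to\K_*(F\otimes B_0)
\]
is bijective, then so is $\chi_B\circ\Phi_*\colon\K_*(A)\to\K_*(F\otimes B)$.
\end{lemma}

\begin{proof}
Put $\tilde A=A\rtimes\widehat\Gamma$ and $\tilde B=B\rtimes\widehat\Gamma$, with the dual actions of $\Gamma$. Let $p_n$ be the minimal projections of $C^*(\widehat\Gamma)=c_0(\Gamma)\subseteq\tilde A$, labelled so that $ap_0=p_na$ for $a\in A_n$. The map $a\mapsto ap_0$ identifies $A_0$ with the corner $p_0\tilde Ap_0$ \cite{Ros}. This corner is full, since $p_n\in\operatorname{span}A_np_0A_n^*$ and the finite sums of the $p_n$ form an approximate unit. The same holds for $B$.

The map $\Phi$ is equivariant when $\widehat\Gamma$ acts trivially on $D$. Together with $\chi$, it induces maps
\[
\kappa_k\colon\K_*(\tilde A\rtimes\Z^k)\to\K_*\bigl(D\otimes(\tilde B\rtimes\Z^k)\bigr)\to\K_*\bigl(F\otimes(\tilde B\rtimes\Z^k)\bigr).
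\]
The corner embeddings identify $\kappa_0$ with the map assumed to be bijective. By (K2), the maps $\kappa_{k-1}$ and $\kappa_k$ commute with the PV sequences for $e_k$. So every $\kappa_k$ is bijective, by the five lemma. By continuity of K-theory, the same holds with $\Gamma$ in place of $\Z^k$. Takai duality identifies this last map with $\chi_B\circ\Phi_*$.
\end{proof}

\subsubsection{Comparison with a tensor product of Cuntz algebras}
Let $B=\bigotimes_{i\in I}\cO_{s_i}$, where $\cO_1=C(\mathbb T)$. Denote the generating isometries of the $i$-th factor by $T_{i,m}$, $0\le m<s_i$. The product of the gauge actions grades $B$, with $T_{i,m}\in B_{e_i}$ and $B_0\cong F$.

\begin{theorem}\label{thm:general}
Let $A$ be a graded algebra with $A_0\cong F$. Suppose that each $A_{e_i}$ contains isometries $V_{i,m}$, $0\le m<s_i$, with $\sum_mV_{i,m}V_{i,m}^*=1$. Then
\[
(\K_0(A),[1],\K_1(A))\cong(\K_0(B),[1],\K_1(B)).
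\]
\end{theorem}

\begin{proof}
The Cuntz relations show that $A$ and $B$ are strongly graded. Let $D\subseteq A\otimes B$ be the closed span of the spaces $A_n\otimes B_{-n}$, graded by the action on the first factor. Then $D_0=A_0\otimes B_0\cong F$. The element
\[
w_i=\sum_mV_{i,m}\otimes T_{i,m}^*\in D_{e_i}
\]
is unitary, since $w_iw_i^*=\sum_mV_{i,m}V_{i,m}^*\otimes1=1$ and $w_i^*w_i=\sum_m1\otimes T_{i,m}T_{i,m}^*=1$. By Lemma~\ref{lem:split}, $D$ is nuclear and there is $\chi\in\KK(D,F)$ with $\chi_*[1]=[1]$.

In the same way, the elements $\sum_mT_{i,m}^*\otimes T_{i,m}\in B\otimes B$ are unitary. They commute, because they lie in different factors $\cO_{s_i}\otimes\cO_{s_i}$. So they generate a unitary representation $v$ of $\Gamma$ with $v_n\in B_{-n}\otimes B_n$. Let $\Phi=(\id\otimes v)\circ\delta\colon A\to A\otimes B\otimes B$. For $a\in A_n$,
\[
\Phi(a)=a\otimes v_n\in A_n\otimes B_{-n}\otimes B_n\subseteq D\otimes B_n .
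\]
Thus $\Phi$ is a unital homomorphism $A\to D\otimes B$ as in Lemma~\ref{lem:compare}.

Both $A_0$ and $F\otimes B_0$ are isomorphic to $F$. So $\chi_{B_0}\circ(\Phi|_{A_0})_*$ is an additive map $\sA\to\sA$ on $\K_0$, and the $\K_1$-groups vanish. This map sends $1$ to $1$ by (K2), so it is the identity. Lemma~\ref{lem:compare} now gives an isomorphism $\K_*(A)\cong\K_*(F\otimes B)$ preserving $[1]$. The algebra $B$ itself satisfies the hypotheses on $A$, so there is also an isomorphism $\K_*(B)\cong\K_*(F\otimes B)$ preserving $[1]$.
\end{proof}

\subsubsection{The torsion subalgebra}
For $h\in S$ and $0\le m<h$, let $U_{m,h}\subseteq\cG_\Sigma$ be the bisection $x\mapsto m+hx$, and let $V_{m,h}\in C_r^*(\cG_\Sigma)$ be its characteristic function. The $V_{m,h}$ are isometries, and
\begin{equation}\label{eq:relations}
V_{m,h}V_{m',h'}=V_{m+hm',\,hh'},\qquad\sum_{m=0}^{h-1}V_{m,h}V_{m,h}^*=1 .
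\end{equation}
The open subgroupoid $\cG_\tor$ is the union of the bisections $U_{m,h}U_{m',h'}^{-1}$, which form a basis of its topology. Hence $C_r^*(\cG_\tor)$ is the closed span of the elements $V_{m,h}V_{m',h'}^*$. This is the torsion subalgebra of \cite{BOS}. It is a unital UCT Kirchberg algebra by \cite[Corollaries~5.2 and~5.4]{BOS}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Enumerate $\Sigma$ as $(s_i)_{i\in I}$, and identify $\sS$ with $\Gamma$ by $s_i\mapsto e_i$. The cocycle recording the slope of an affine map grades $A=C_r^*(\cG_\tor)$, and $V_{m,h}V_{m',h'}^*$ has degree $h/h'$. So $A_0$ is the closed span of the matrix algebras
\[
\operatorname{span}\{V_{m,h}V_{m',h}^*:0\le m,m'<h\}\cong M_h,\qquad h\in S .
\]
By \eqref{eq:relations}, $M_h$ is a unital subalgebra of $M_{hh'}$. Hence $A_0\cong F$. The isometries $V_{m,s_i}$ lie in $A_{e_i}$ and satisfy the Cuntz relation, so Theorem~\ref{thm:general} applies. Both $A$ and $\bigotimes_{s\in\Sigma}\cO_s$ are unital UCT Kirchberg algebras, so they are isomorphic by (K3).
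\end{proof}

\begin{corollary}\label{cor:kgraph}
Let $\Lambda$ be a $k$-graph with one vertex and $s_i$ edges of degree $e_i$, where $1\le s_i<\infty$. Then $C^*(\Lambda)$ and $\cO_{s_1}\otimes\dots\otimes\cO_{s_k}$ have isomorphic invariants $(\K_0,[1],\K_1)$, whatever the factorisation rules of $\Lambda$.
\end{corollary}

\begin{proof}
Grade $C^*(\Lambda)$ by the gauge action. The edges of degree $e_i$ give the isometries required in Theorem~\ref{thm:general}. The fixed-point algebra is the unital inductive limit of the matrix algebras of size $s_1^{n_1}\cdots s_k^{n_k}$, $n\in\mathbb N^k$ \cite[Section~3]{KP}, so it is isomorphic to $F$.
\end{proof}

\end{document}
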